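\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\fkh}{\mathfrak{h}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fku}{\mathfrak{u}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\widetilde}
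\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Filtered RZ spaces]{Filtered Rapoport--Zink spaces: smoothness and connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Zhang proved that the moduli space of filtered isoclinic $p$-divisible groups attached to an unramified EL or PEL datum is a formally smooth formal scheme, and asked for its connected components. We determine them, for arbitrary slopes. We also find the exact condition under which the morphism to the Rapoport--Zink space of the Levi quotient is adic, hence smooth in the usual sense; it always holds in the isoclinic case. The results are made explicit for the Ginzburg--Rallis, Kudla--Rapoport and Bessel cycles.
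\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Central derivatives of L-functions are expected to measure the heights of special cycles on Shimura varieties. In the relative trace formula approach to such identities, the contribution of a prime $p$ is an intersection number on a Rapoport--Zink (RZ) space \cite{RZ}. Many period integrals, for instance those of Bessel and of Ginzburg--Rallis, are taken over non-reductive groups, and no global cycle is known for them. W.~Zhang \cite{Z} observed that local cycles exist all the same. He built them from moduli spaces $\CM_P$ of \emph{filtered} $p$-divisible groups, whose structure group is a parabolic subgroup $P=L\ltimes U$, and used them to state an arithmetic fundamental lemma (AFL) conjecture.

The general theorem about these spaces is \cite[Thm.~3.4]{Z}: for an unramified datum with $b$ basic, $\CM_P$ is a formal scheme, formally locally of finite type and formally smooth. This is a local statement. The first global question, that of the connected components, is raised in \cite[\S3.3]{Z}. It matters for the AFL because the cycles there are weighted by a character of the unipotent radical, which has to define a locally constant function. In \cite[\S5.6]{Z} the components are described for unitary groups in $3$ variables, the case of $4$ variables is said to be similar, and the case of $5$ or more is left open. In this paper we answer the question for all unramified data of EL or PEL type and for all $b$, and we strengthen the smoothness assertion.

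To describe the results, let $q\colon\CM_P\to\CM_L$ be the morphism sending a filtered $p$-divisible group $X$ to its graded pieces $X_1,\dots,X_\ell$. It is formally smooth, so a priori its fibers are only formal schemes. We show in Theorem \ref{th:smooth} that \emph{$q$ is adic, hence representable by smooth schemes, if and only if the isocrystal $\Lie U$ has no negative slope}. In particular this holds for every space considered in \cite{Z}, and then $\CM_P^\red$ is smooth over $\CM_L^\red$.

Next let $C\to\CM_L$ be a morphism with $C$ connected. For example $C$ may be a connected component of $\CM_L$, or one of the subspaces used to define the Bessel and Ginzburg--Rallis cycles. Let $U_b$ be the group of self quasi-isogenies of the framing object that are trivial on the graded pieces. Our main result, Theorem \ref{th:main}, is a bijection
\begin{equation}\label{eq:intro}
\pi_0\bigl(C\times_{\CM_L}\CM_P\bigr)\simeq U_b/K_C,
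\end{equation}
with an open subgroup $K_C$ given by linear algebra. For basic $b$ it takes the following form (Theorem \ref{th:basic}). For $i<j$, consider the quasi-homomorphisms $X_i\to X_j$ that are homomorphisms at every closed point of $C$. Let $\fkh_{ij}\subset\Hom^\circ_{O_F}(X_j,X_i)$ be the dual of this module under the trace pairing, and let $\fka_C$ be the nilpotent ring generated by the $\fkh_{ij}$. Then
\[
K_C=U_b\cap(1+\fka_C).
\]
We deduce a criterion for $\pi_0(\CM_P)\to\pi_0(\CM_L)$ to be bijective (\S\ref{ss:pi0}, \S\ref{ss:crit}), and a closed formula in terms of the signatures in the basic EL case (\S\ref{ss:EL}). In \S\ref{s:GR} we find the components of the Ginzburg--Rallis cycle. In \S\ref{s:KR} we answer the question in \cite[Rem.~5.10]{Z}: for a totally isotropic lattice $\CE$ of rank $r\ge1$, \emph{the smooth locus $\CZ(\CE)^\dag$ of the Kudla--Rapoport (KR) cycle in $\CN_n$ is connected if and only if $n\ge 2r+3$}, and otherwise its components correspond to certain vertex lattices of maximal type.

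For reductive groups the connected components are known by Chen, Kisin and Viehmann \cite{CKV}; see \cite{GLX} for parahoric level. Filtered RZ spaces in the non-basic case go back to Mantovan \cite{Man}, and were used further by Shen \cite{Shen} and Hong \cite{Hong}. On reduced schemes, $q$ is the map underlying the reduction method of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} for affine Deligne--Lusztig varieties. The dimension of its fibers and the transitivity of $U_b$ on their components belong to that method, cf.~\cite{Vie,CKV,HV}. What is new in \eqref{eq:intro} is the stabilizer. In the basic case the answer is analogous to the irreducibility criterion for Deligne--Lusztig varieties \cite{BR}: one takes the rational points of the group generated by the Frobenius conjugates of the point stabilizers. For general $b$ this recipe is false (Example \ref{ex:order}). We replace it by the slope zero part of the \emph{ordered} product of the conjugates, and compute the monodromy by counting monomials.

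As in \cite{Z} we consider only unramified data; otherwise formal smoothness can fail even without a filtration. As in \cite{RZ} we assume $p\ne2$ in the PEL case. We do not address the AFL conjecture itself.

\section{Filtered RZ spaces: the set-up}

Let $k=\overline\BF_p$, $W=W(k)$, $\Qb=W[1/p]$, and let $\sigma$ be the Frobenius.

\subsection{The moduli spaces}
We fix a simple unramified integral filtered RZ datum of EL or PEL type \cite[\S3.1]{Z}, with no condition on the slopes of $b$. Thus $F/\BQ_p$ is unramified, and $V$ is an $F$-vector space with a filtration of length $\ell$, whose graded pieces we take to be non-zero. In the PEL case $p\neq 2$, the field $F$ has an involution (trivial in the symplectic case, non-trivial in the unitary case), $V$ has an alternating form admitting a self-dual lattice, and the filtration is self-dual; we then put $i'=\ell+1-i$. Let $P$ be the stabilizer of the filtration, $U$ its unipotent radical and $L=P/U$. The cocharacter $\mu$ of $P$ has weights $0$ and $1$ on the $\varphi$-part of $\gr^iV$, with multiplicities $r^i_\varphi$ and $s^i_\varphi$, for $\varphi\colon F\to\overline\BQ_p$. We put
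\[
d=\text{the multiplicity of the weight $-1$ of $\mu$ on }\Lie U .
\]
In the EL case $d=\sum_\varphi\sum_{i<j}r^i_\varphi s^j_\varphi$.

The functor $\CM_P$ is defined on $W$-schemes on which $p$ is locally nilpotent, as in \cite[\S3.2]{Z}. It classifies
\begin{itemize}
\item a $p$-divisible group $X$ with an action of $O_F$;
\item a filtration by $O_F$-stable $p$-divisible subgroups, such that $X_i:=\gr^iX$ satisfies the Kottwitz condition with multiplicities $r^i_\varphi$;
\item in the PEL case, a compatible principal polarization (up to $\BZ_p^\times$) for which the filtration is self-dual;
\item a quasi-isogeny modulo $p$ to a fixed framing object $\BX$ over $k$, respecting these structures (the polarization up to $\BQ_p^\times$).
\end{itemize}
Let $\CM_L$ be the analogous functor for graded objects, with framing object $\prod\BX_i$. It is the product of the usual RZ spaces $\CM_i$ of the $\BX_i$. In the PEL case only the indices $i\le i'$ occur in this product, and for even $\ell$ there is a further factor $\BZ$ recording the similitude. Taking graded pieces defines $q\colon\CM_P\to\CM_L$.

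\subsection{Splittings}
Let $A$ be a $\BZ_p$-algebra and $D$ a filtered $O_F\otimes A$-module with finite projective graded pieces. In the PEL case let $D$ carry a compatible perfect alternating form for which the filtration is self-dual. A \emph{splitting} is a filtered $O_F\otimes A$-linear isomorphism $s\colon\gr D\to D$ that induces the identity on graded pieces and, in the PEL case, is an isometry.

\begin{lemma}\label{lem:split}
Splittings exist. Moreover, let $I\subset A$ be an ideal and $\CF\subset D/ID$ a submodule, Lagrangian in the PEL case, such that $\gr\CF$ is a direct summand of $\gr(D/ID)$. Then there is a splitting whose reduction carries $\gr\CF$ onto $\CF$.
\end{lemma}

\begin{proof}
The first assertion is the case $I=A$ of the second. Lift the projective module $\gr^i\CF$ to $\Fil^i\CF$, and a complement of it to $\Fil^i(D/ID)$. This gives a linear splitting modulo $I$. It lifts to a linear splitting $s$ over $A$, since linear splittings form a torsor under $\bigoplus_i\Hom(\gr^iD,\Fil^{i-1}D)$. In the PEL case, $h=s^*s$ is self-adjoint, $h-1$ lowers the filtration, and the reduction of $h$ preserves the Lagrangian $\gr\CF$. Replace $s$ by $sh^{-1/2}$. Here $h^{-1/2}$ is given by the binomial series in $h-1$, which is finite and has coefficients in $\BZ[1/2]$.
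\end{proof}

Isocrystals over $k$ with an action of $F$ form a semisimple category. Together with the substitution $s\mapsto s(s^*s)^{-1/2}$, this shows that $\BX$ is isogenous to $\prod\BX_i$ with all its structure. We therefore assume $\BX=\prod\BX_i$. Then $q$ has a \emph{zero section} $(X_i)\mapsto\prod X_i$.

The next statement is proved as in \cite{Man} and \cite[Thm.~3.4, Lem.~3.7]{Z}.

\begin{proposition}\label{p:fs}
The functor $\CM_P$ is a formal scheme, formally locally of finite type over $W$, and $q$ is formally smooth of relative dimension $d$.
\end{proposition}

\begin{proof}
The proof of \cite[Thm.~3.4]{Z} makes no use of the slopes: it realizes $\CM_P$ as a locally closed formal subscheme of the product of the RZ spaces of the $\Fil^i\BX$.

Let $I^2=0$, let $X\in\CM_P(A/I)$, and let a lift of $q(X)$ to $A$ be given. Apply Lemma \ref{lem:split} to the value $D$ at $A$ of the Dieudonn\'e crystal of $X$ and to the Hodge filtration $\CF$. The splitting carries the Hodge filtration of the given lift to a lift of $\CF$ compatible with all structures. By Grothendieck--Messing theory this defines a lift of $X$ with the given graded pieces. The same theory identifies the tangent space of a fiber with $\bigoplus_{i<j}\Hom_{O_F\otimes k}(\gr^j\CF,\Lie X_i)$, or with its skew-adjoint part in the PEL case. This has dimension $d$.
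\end{proof}

\subsection{The unipotent radical}\label{ss:U}
Let $N=\bigoplus N_i$ be the covariant isocrystal of $\BX$, with Frobenius $\Phi=b\sigma$. The Lie algebra attached to a Dieudonn\'e lattice $D$ is $D/p\Phi^{-1}D$. Consider the nilpotent algebra
\[
\fkn=\bigoplus_{i<j}\fkn_{ij},\qquad \fkn_{ij}=\Hom_{F\otimes\Qb}(N_j,N_i),\qquad \phi(a)=\Phi a\Phi^{-1}.
\]
In the PEL case the adjoint involution $*$ commutes with $\phi$ and exchanges $\fkn_{ij}$ and $\fkn_{j'i'}$. From now on $U$ also denotes $U(\Qb)$, and $\fku$ is its Lie algebra. So $U=1+\fkn$ and $\fku=\fkn$ in the EL case, while in the PEL case they are cut out by $u^*u=1$ and $\xi^*=-\xi$. We put
\[
U_b=U^\phi,\qquad \fku_b=\fku^\phi,\qquad J=L(\Qb)^\phi,\qquad \CL(u)=u^{-1}\phi(u).
\]
The group $J_b(\BQ_p)=J\ltimes U_b$ acts on $\CM_P$, and $U_b$ preserves the fibers of $q$.

Give $\fkn_{ij}$ the \emph{height} $j-i$ and the \emph{weight} $\epsilon_i+\dots+\epsilon_{j-1}$. Weights lie in the free abelian group on symbols $\epsilon_1,\dots,\epsilon_{\ell-1}$, where in the PEL case $\epsilon_i$ and $\epsilon_{\ell-i}$ are the same symbol. Then $\fku=\bigoplus_\alpha\fku_\alpha$ is graded by weights. The coefficients of a weight are at most $1$ in the EL case and at most $2$ in the PEL case, hence always less than $p$. For $\xi\in\fku_\alpha$ we thus have $\exp\xi=1+\xi$, resp.\ $1+\xi+\xi^2/2$. Order the weights by non-decreasing height and put
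\[
\Exp\colon\fku\to U,\qquad \Exp\Bigl(\sum\xi_\alpha\Bigr)=\prod\exp\xi_\alpha .
\]
For $u\in U$, the term of lowest height of $u-1$ lies in $\fku$. Removing such terms one height at a time (``induction on the height''), we see that $\Exp$ is a $\phi$-equivariant isomorphism of varieties. Call a $W$-submodule $\fkb\subset\fkn$ \emph{admissible} if it is graded by weights, closed under multiplication and, in the PEL case, stable under $*$. The same induction gives
\begin{equation}\label{eq:adm}
U(\fkb):=U\cap(1+\fkb)=\Exp(\fku\cap\fkb).
\end{equation}

Let $\fkn=\fkn_+\oplus\fkn_0\oplus\fkn_-$ be the decomposition according to the sign of the slopes of $\phi$, and likewise for $\fku$. We put
\[
e=-(\text{the sum of the slopes of }\fku_-,\text{ with multiplicities})\ \ge 0 .
\]
The three summands are admissible and define subgroups $U_+,U_0,U_-$, with $U_b\subset U_0$. By induction on the height, multiplication $U_+\times U_0\times U_-\to U$ is an isomorphism of varieties. Let
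\[
\pr\colon U\to U_0,\qquad u_+u_0u_-\mapsto u_0 .
\]
In general this is not a homomorphism. It commutes with $\phi$, and with left and right translation by $U_0$, because $U_0$ normalizes $U_\pm$. If $b$ is basic, then $U=U_0$ and $e=0$.

All these maps are equivariant for the torus that defines the grading by weights. Hence, in homogeneous coordinates on $\fku$, we have the following.
\begin{itemize}
\item[(H)] A coordinate of weight $\alpha$ of $\Exp^{-1}\pr(\Exp\xi_1\cdots\Exp\xi_m)$ is a polynomial in the coordinates of the $\xi_i$, homogeneous of weight $\alpha$. In particular it has no constant term, and has degree less than $p$ in each variable.
\end{itemize}

Borrowing a notion of Willis \cite{Wil}, we call an admissible lattice $\fkb$ \emph{tidy} if
\[
\fkb=\fkb_+\oplus\fkb_0\oplus\fkb_-,\qquad \phi\fkb_+\subset\fkb_+,\quad \phi\fkb_0=\fkb_0,\quad \phi^{-1}\fkb_-\subset\fkb_-,
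\]
where $\fkb_?=\fkb\cap\fkn_?$. Then $p^c\fkb$ is tidy for all $c\ge0$. We write $B=U(\fkb)$, $B_?=U(\fkb_?)$ and $B^\flat=B\cap\phi^{-1}(B)=U(\fkb_+\oplus\fkb_0\oplus\phi^{-1}\fkb_-)$.

\begin{lemma}\label{lem:tidy}
\begin{enumerate}
\item Every bounded subset of $\fkn$ lies in a tidy lattice.
\item For tidy $\fkb$, the map $\CL\colon B^\flat\to B$ is surjective.
\item For tidy $\fkb$ and $m\ge 0$, we have $\pr\bigl(B\,\phi(B)\cdots\phi^m(B)\bigr)\subset B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a lattice with all the required properties except closure under multiplication. Multiply its part of height $h$ by $p^{-ch^2}$, with $c$ large.

(2) The map $\phi-1\colon\fkb_+\oplus\fkb_0\oplus\phi^{-1}\fkb_-\to\fkb$ is surjective: use geometric series on the outer summands and Lang's theorem on the middle one. The same holds after intersecting with $\fku$. So the term of lowest height of $g\in B$ can be removed by a substitution $g\mapsto v^{-1}g\phi(v)$ with $v\in B^\flat$. We conclude by induction on the height.

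(3) Induction on the height gives $B=B_+B_0B_-$, hence $B\phi(B)=B\phi(B_-)\subset BU_-$. Applying this to the last two factors repeatedly, we find that the product lies in $BU_-=B_+B_0U_-$.
\end{proof}

\section{The morphism to the Levi: smoothness}

\subsection{The reduced fibers}
A point $x\in\CM_L(k)$ is a graded Dieudonn\'e lattice $D_x=\bigoplus D_{x,i}\subset N$. Put
\[
\fkn_x=\fkn\cap\End(D_x),\qquad\fku_x=\fku\cap\fkn_x,\qquad U_x=U(\fkn_x).
\]
We have $\Phi D_x=\mu_x(p)D_x$ for a cocharacter $\mu_x$ of $L$ that preserves $D_x$ and is conjugate to $\sigma(\mu)$. Hence $\phi\fku_x/(\fku_x\cap\phi\fku_x)$ has length $d$.

Let $Y_x$ be the reduced scheme of $q^{-1}(x)$. Over a perfect $k$-algebra $R$, $p$-divisible groups are equivalent to Dieudonn\'e modules over $W(R)$, by a theorem of Gabber \cite[Thm.~D]{Lau}. By Lemma \ref{lem:split}, $Y_x(R)$ is therefore the set of lattices $u(D_x\otimes W(R))$, with $u\in U(W(R)[1/p])$, that are stable under $\Phi$ and $p\Phi^{-1}$.

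For $R=k$ this condition reads $pD_x\subset\CL(u)\Phi D_x\subset D_x$. If it holds, then Lemma \ref{lem:split}, applied to $\CF=\CL(u)\Phi D_x/pD_x$, gives $v\in U_x$ with $\CL(u)\Phi D_x=v\Phi D_x$. The converse is clear. Since $\phi(U_x)$ is the stabilizer of $\Phi D_x$, we obtain
\begin{equation}\label{eq:Y}
Y_x(k)=\{u\in U\mid \CL(u)\in U_x\,\phi(U_x)\}/U_x .
\end{equation}

The following is a variant of results in \cite{GHKR,Vie,HV}.

\begin{proposition}\label{p:fib}
Every connected component of $Y_x$ is affine of pure dimension $d-e$, and contains a point $sD_x$ with $s\in U_b$.
\end{proposition}

\begin{proof}
We may pass to perfections. Choose a tidy $\fkb$ such that $B$ contains $U_x$ and $\phi(U_x)$; then $U_x\subset B^\flat$. Let $B'=U(p^c\fkb)$, with $c$ so large that $B'\subset U_x\cap\phi(U_x)$. Then $B/B'$ and $B^\flat/B'^\flat$ are connected perfect unipotent groups over $k$. By Lemma \ref{lem:tidy}(2), the map
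\[
\overline\CL\colon B^\flat/B'^\flat\to B/B'
\]
is an orbit map for a transitive action. By the same lemma for $B'$, the stabilizer is the image of the compact group $B^\phi$, which is finite. So $\overline\CL$ is a finite \'etale Galois covering.

The subset $Z=U_x\phi(U_x)/B'$ is an orbit of a connected unipotent group on an affine variety. It is therefore closed and irreducible, and its dimension is $\dim U_x/B'+d$. Hence $Y'=\overline\CL{}^{-1}(Z)/U_x$ is closed in the affine scheme $B^\flat/U_x$, and has pure dimension
\[
\dim U_x/B'+d-\dim U_x/B'^\flat=d-\dim B'/B'^\flat=d-e .
\]
Each connected component of $\overline\CL{}^{-1}(Z)$ maps onto $Z$, so it contains a point of the image of $B^\phi$.

By the description of $Y_x(R)$, the scheme $Y'$ is the closed subscheme of $Y_x$ where $u\in B^\flat$. By \eqref{eq:Y} and Lemma \ref{lem:tidy}(2), $Y_x$ is the disjoint union of the closed subsets $sY'$, for $s\in U_b/B^\phi$. On an affine open of $Y_x$ the element $u$ is bounded, so this union is locally finite. Thus each $sY'$ is also open.
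\end{proof}

Let $C$ be a formal scheme, formally locally of finite type over $W$, with a morphism to $\CM_L$. We write $\CM_C=C\times_{\CM_L}\CM_P$.

\begin{corollary}\label{c:trans}
If $C$ is connected, then $U_b$ acts transitively on $\pi_0(\CM_C)$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:fib}, every connected component meets a translate of the zero section, and the zero section is connected.
\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{th:smooth}
The morphism $q$ is adic if and only if $e=0$. In that case, and in particular if $b$ is basic, $q$ is representable by smooth schemes of relative dimension $d$, and $\CM_P^\red=q^{-1}(\CM_L^\red)$.
\end{theorem}

\begin{proof}
If $q$ is adic, then it is representable by smooth schemes of relative dimension $d$, by Proposition \ref{p:fs}. This gives the assertion on reduced schemes, and Proposition \ref{p:fib} gives $e=0$.

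Conversely let $e=0$. Let $\Spec A_0\subset\CM_L^\red$ be an affine open, $\wt A_0$ the normalization of $A_0$, and $T$ a connected component of $\Spec\wt A_0$. By Proposition \ref{p:fs}, the completed local rings of $\CM_T$ at closed points are power series rings in $d$ variables over completed local rings of $T$. They are therefore domains of dimension $\dim T+d$.

By Proposition \ref{p:fib}, a quasi-compact open neighborhood of the zero section in $\CM_T^\red$ has all its closed fibers over $T$ of dimension $d$. So $\CM_T^\red$ has an irreducible component $Z$ of dimension $\dim T+d$. At a closed point $y\in Z$, the surjection $\widehat\CO_{\CM_T,y}\to\widehat\CO_{Z,y}$ goes from a domain to a ring of the same dimension, hence is an isomorphism. Thus the ideal of $Z$ vanishes near $Z$, that is, the scheme $Z$ is a connected component of the formal scheme $\CM_T$. By Corollary \ref{c:trans}, $\CM_T$ is a reduced scheme.

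Now let $\Spf A$ be an affine open of $q^{-1}(\Spec A_0)$, with ideal of definition $I$. We have shown that $I$ maps to zero in the finite $A$-algebra $A\otimes_{A_0}\wt A_0$, whose spectrum maps onto $\Spec A$. So $I$ is nilpotent. Hence $q^{-1}(\CM_L^\red)$ is a scheme, which means that $q$ is adic.
\end{proof}

\begin{remark}
Extensions of $\BQ_p/\BZ_p$ by $\mu_{p^\infty}$ give the simplest non-adic case: $d=e=1$ and the fiber is $\widehat{\mathbb G}_m$. The basic case of the theorem is in the spirit of the isogeny theorem of Oort and Zink \cite{OZ}, which we have not used.
\end{remark}

\section{Connected components: the general case}

\subsection{The statement}

\begin{definition}
A subgroup of $U_0$ is \emph{standard} if it has the form $\Exp(\fkg)$, where $\fkg\subset\fku_0$ is an open $W$-submodule, graded by weights, with $\phi\fkg=\fkg$.
\end{definition}

Such a $\fkg$ need not be bounded. It is a union of $\phi$-stable lattices, so $\fkg=\fkg^\phi\otimes_{\BZ_p}W$ and $\phi-1$ is surjective on $\fkg$. By induction on the height, $\CL$ maps a standard subgroup $\Gamma$ onto itself. Consequently
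\begin{equation}\label{eq:Lang}
(U_0/\Gamma)^\phi=U_b/\Gamma^\phi .
\end{equation}

\begin{definition}
For $x\in\CM_L(k)$ put
\[
\Sigma_x=\bigcup_{m\ge0}U_x\,\phi(U_x)\cdots\phi^m(U_x).
\]
For a non-empty subset $T\subset\CM_L(k)$, let $\Gamma_T$ be the smallest standard subgroup that contains $\pr(\Sigma_x)$ for all $x\in T$, and let $K_T=\Gamma_T\cap U_b$. For $C\to\CM_L$ we write $\Gamma_C$ and $K_C$ for the groups attached to the image of $C(k)$.
\end{definition}

The smallest one exists because $U_0$ is standard and all candidates contain the open subgroup $U_x\cap U_0$. A directed union of standard subgroups is standard, so $\Gamma_T$ is the union of the groups attached to the finite subsets of $T$. If $T$ lies in a quasi-compact subset of $\CM_L$, then the $\fkn_x$ are uniformly bounded. In that case $\Gamma_T$ is bounded by Lemma \ref{lem:tidy}(1),(3), and $K_T$ is a compact open subgroup of $U_b$.

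\begin{theorem}\label{th:main}
Let $b$ be arbitrary. Let $C$ be a connected formal scheme, formally locally of finite type over $W$, with a morphism to $\CM_L$. Then $K_C$ is the stabilizer in $U_b$ of the connected component of $\CM_C$ containing the zero section, and
\[
\pi_0(\CM_C)\simeq U_b/K_C .
\]
\end{theorem}

Let $S$ denote this stabilizer. By Corollary \ref{c:trans} we only have to prove $S=K_C$. The two inclusions are Propositions \ref{p:inv} and \ref{p:mon}. Both rest on the following identity. Let $R$ be a perfect $k$-algebra, and let $v=v_+v_0v_-$ and $w=w_+w_0w_-$ be in $U(W(R)[1/p])$. Then
\begin{equation}\label{eq:key}
\pr\bigl(v\,\phi^M(w)\bigr)=\pr(v)\;\varepsilon_M\;\phi^M(\pr w),\qquad \varepsilon_M:=\pr\bigl(v_-\phi^M(w_+)\bigr).
\end{equation}
As $M\to\infty$ we have $\phi^M(w_+)\to1$ in the $p$-adic topology, and hence $\varepsilon_M\to\pr(v_-)=1$.

\subsection{A locally constant invariant}

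\begin{proposition}\label{p:inv}
Let $y\in\CM_C(k)$ lie over $x\in\CM_L(k)$, and write its lattice as $uD_x$ with $u\in U$. Then
\[
\kappa(y):=\pr(u)\,\Gamma_C=\pr(u^{-1})^{-1}\,\Gamma_C
\]
is independent of $u$ and lies in $U_b/K_C$. The map $\kappa$ is $U_b$-equivariant and locally constant. In particular $S\subset K_C$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_C$. Let $u'\in uU_x$ and $w=\pr(u')$. By \eqref{eq:Y},
\[
u^{-1}\phi^M(u')\in\CL(u)\,\phi(\CL(u))\cdots\phi^{M-1}(\CL(u))\,\phi^M(U_x)\subset\Sigma_x .
\]
By \eqref{eq:key} we get $\pr(u^{-1})\varepsilon_M\phi^M(w)\in\Gamma$. The sequence $\phi^M(w)$ is bounded, because $w\in U_0$. So the conjugate of $\varepsilon_M$ by $\phi^M(w)$ tends to $1$, and eventually lies in $\Gamma$. Thus
\[
\phi^M(w\Gamma)=\pr(u^{-1})^{-1}\Gamma\quad\text{for all large }M.
\]
Since $\phi$ acts bijectively on $U_0/\Gamma$, the coset $w\Gamma$ is fixed by $\phi$ and equals the right hand side. With \eqref{eq:Lang} this proves the first assertion. Equivariance is clear.

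Let $R$ be the perfection of the ring of an affine open of $\CM_C^\red$. By Lemma \ref{lem:split} applied over $W(R)$, a single $u\in U(W(R)[1/p])$ specializes to a representative at each $k$-point. For $s\in U_b$, the condition $s^{-1}\pr(u)\in\Gamma$ says that certain elements of $W(R)[1/p]$ specialize into $W$. So the fibers of $\kappa$ are closed. All specializations $w$ of $\pr(u)$ lie in $B_0$ for one tidy lattice. Then $\CL(w)$ lies in the standard subgroup $\Gamma\cap B_0$, whence $w\in B_0^\phi\,\Gamma$. As $B_0^\phi$ is compact, $\kappa$ takes finitely many values on the affine open. Hence it is locally constant. Finally, $\kappa$ is the trivial coset on the zero section, so $S\subset K_C$.
\end{proof}

\subsection{Monodromy}

\begin{proposition}\label{p:mon}
We have $K_C\subset S$.
\end{proposition}

\begin{proof}
It suffices to show $K_T\subset S$ for each finite non-empty subset $T$ of the image of $C(k)$. Write $\Gamma=\Gamma_T=\Exp(\fkg)$; now $\fkg$ is a lattice. The group $K_T$ is pro-$p$, and $S\cap K_T$ is open since it contains $U_b\cap U_x$ for $x\in T$. Suppose that $S\cap K_T\ne K_T$. Then there is a non-zero continuous homomorphism
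\[
\chi\colon K_T\to\BF_p\quad\text{with}\quad\chi(S\cap K_T)=0 .
\]
We shall contradict the minimality of $\Gamma$.

\smallskip
\emph{Step 1: $\chi$ extends to $\Gamma$.}
The map $\chi\circ\exp$ is additive on each $\fkg_\alpha^\phi$. This is clear in the EL case. In the PEL case $\exp\xi\exp\eta=\exp(\xi+\eta)(1+\frac12[\xi,\eta])$, and the last factor is the commutator of $\exp(\xi/2)$ and $\exp\eta$. Hence $\chi\circ\Exp$ is a linear form on $\fkg^\phi/p\fkg^\phi$.

Choose a homogeneous $\BZ_p$-basis of $\fkg^\phi$. In these coordinates the group law $\xi\cdot\eta$ of $\Gamma$ is given by polynomials over $\BQ_p$. They take integral values on $W$-points and $k$ is infinite, so their coefficients lie in $\BZ_p$. Thus $\chi(\xi\cdot\eta)-\chi(\xi)-\chi(\eta)$ is a polynomial over $\BF_p$ that vanishes on all $\BF_p$-points. By (H) its degree in each variable is less than $p$. So it is the zero polynomial.

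It follows that for every perfect $k$-algebra $R$ the same linear form defines a homomorphism
\[
\chi\colon\Gamma(R):=\Exp(\fkg\otimes_WW(R))\to R,\qquad \chi\circ\phi=\chi^p .
\]
Separating weights in the polynomial identity, we see that each homogeneous component $\chi_\alpha$ of $\chi$ is also a homomorphism.

\smallskip
\emph{Step 2: many monomials.}
Fix $x\in T$ and a homogeneous $W$-basis $\xi_1,\dots,\xi_n$ of $\fku_x$. For $z\in W^n$ put $G_i(z)=\Exp(\sum_\nu z_\nu\phi^i\xi_\nu)$; these are the elements of $\phi^i(U_x)$. The coordinates of $\pr(G_0(z_0)\cdots G_{M-1}(z_{M-1}))\in\Gamma$ are polynomials in the $z_{i,\nu}$ with integral values, hence with coefficients in $W$. Applying $\chi$ we obtain a polynomial
\[
\Theta_M\in k[z_{i,\nu}:0\le i<M,\ 1\le\nu\le n].
\]
By (H) it has no constant term and has degree less than $p$ in each variable.

Suppose $\Theta_m\neq0$ for some $m$. Let $0\le a\le M-m$, and set $z_i=0$ in $\Theta_M$ for all $i$ outside $[a,a+m)$. The result is $\Theta_m(z_a,\dots,z_{a+m-1})$, with its coefficients raised to the power $p^a$. The shifts of a non-constant monomial are distinct, so $\Theta_M$ has at least $M-m+1$ monomials. By the uniqueness of expansions in base $p$, the substitution $z_{i,\nu}=t_\nu^{p^i}$ keeps the monomials of $\Theta_M$ distinct. Therefore
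\begin{equation}\label{eq:many}
\theta_M:=\Theta_M(t,t^p,\dots,t^{p^{M-1}})\ \text{ has at least $M-m+1$ monomials.}
\end{equation}

\smallskip
\emph{Step 3: few monomials.}
Let $R$ be the perfection of $k[t_1,\dots,t_n]$, and $R^+$ its integral closure in an algebraic closure of its fraction field. Using Teichm\"uller lifts, put $g=\Exp(\sum_\nu[t_\nu]\xi_\nu)$. Then
\[
\theta_M=\chi\bigl(\pr(g\,\phi(g)\cdots\phi^{M-1}(g))\bigr).
\]
On $\fku\otimes_WW(R^+)$ the map $\phi-1$ is surjective with kernel $\fku_b$. Indeed it is bijective on the parts of non-zero slope, and $R^+$ is a domain in which Artin--Schreier equations can be solved. By induction on the height there is $u\in U(W(R^+)[1/p])$ with $\CL(u)=g$, unique up to left multiplication by $U_b$. Choose a $k$-point $o$ of $\Spec R^+$ over $t=0$, and normalize $u$ by $u(o)=1$. The lattice $uD_x$ defines a morphism $\Spec R^+\to Y_x$. Its image lies in the connected component $Y_x^\circ$ of the point $D_x$.

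For $\gamma\in\Aut(R^+/R)$ we have $\gamma(u)=s_\gamma u$ with $s_\gamma\in U_b$. Evaluating at $o$, we find that $s_\gamma$ is a specialization of $u$, so $s_\gamma D_x\in Y_x^\circ$. This implies $s_\gamma\in S$. Proposition \ref{p:inv}, applied to the single point $x$, shows that all specializations of $\pr(u)$ and $\pr(u^{-1})$ at $k$-points lie in $\Gamma_{\{x\}}\subset\Gamma$. In particular $s_\gamma\in S\cap K_T$, so $\chi(s_\gamma)=0$. Since $R^+$ is reduced and its $k$-points are dense, it also follows that $\pr(u)$ and $\pr(u^{-1})$ lie in $\Gamma(R^+)$.

Put $f=\chi(\pr u)$ and $f'=\chi(\pr(u^{-1}))$. We have $\gamma(\pr u)=s_\gamma\pr(u)$ and $\gamma(\pr(u^{-1}))=\pr(u^{-1})s_\gamma^{-1}$, so $f$ and $f'$ are invariant under $\Aut(R^+/R)$. As $R$ is normal with perfect fraction field, $f$ and $f'$ lie in $R$. Now $g\,\phi(g)\cdots\phi^{M-1}(g)=u^{-1}\phi^M(u)$, and \eqref{eq:key} gives
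\[
\theta_M=f'+f^{p^M}\quad\text{for all large }M .
\]
The number of monomials on the right is bounded independently of $M$. This contradicts \eqref{eq:many}. Hence $\Theta_m=0$ for all $m$.

\smallskip
\emph{Step 4: conclusion.}
By (H), the part of weight $\alpha$ of $\Theta_m$ is the polynomial obtained from $\chi_\alpha$ in place of $\chi$. So each $\chi_\alpha$ vanishes on $\pr(\Sigma_x)$, for every $x\in T$. Choose $\alpha$ with $\chi_\alpha\ne0$. Its kernel is a standard subgroup, strictly smaller than $\Gamma$, which contains all these sets. This contradicts the definition of $\Gamma$, and completes the proof of Theorem \ref{th:main}.
\end{proof}

\begin{example}\label{ex:order}
Take the EL case with $F=\BQ_p$, $\ell=3$, $X_1=X_3=\mu_{p^\infty}$ and $X_2=\BQ_p/\BZ_p$. The groups $\phi^m(U_x)$, $m\in\BZ$, generate all of $U$. But $\fkn_x$ is tidy, so $\Gamma_{\{x\}}=U_x\cap U_0$ and $\pi_0(Y_x)=\BQ_p/\BZ_p$. So the order of the factors in $\Sigma_x$ matters.
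\end{example}

\subsection{The components of $\CM_P$}\label{ss:pi0}
We use three known facts on unramified RZ spaces for reductive groups.
\begin{itemize}
\item[(R1)] The group $J$ acts transitively on $\pi_0(\CM_L)$ \cite[Thm.~1.2]{CKV}.
\item[(R2)] Let $b$ be basic. If $\CM_i$ is totally definite, i.e.\ $r^i_\varphi s^i_\varphi=0$ for all $\varphi$, then $\CM_i^\red$ is discrete. Otherwise the connected components of $\CM_i$ are the non-empty fibers of the Kottwitz map \cite[Thm.~1.1]{CKV}.
\item[(R3)] The irreducible components of $\CM_L^\red$ are projective \cite[Prop.~2.32]{RZ} and form finitely many $J$-orbits (\cite{RZ99}, see \cite[\S1]{HV}).
\end{itemize}

\begin{corollary}\label{c:pi0}
Let $C$ be a connected component of $\CM_L$, with stabilizer $J_C\subset J$. Then
\[
\pi_0(\CM_P)\simeq J_b(\BQ_p)/(J_C\ltimes K_C).
\]
The map $\pi_0(\CM_P)\to\pi_0(\CM_L)$ has infinite fibers if some non-zero linear form on $\fku_b^\ab=\fku_b/[\fku_b,\fku_b]$ has a bounded $J_C$-orbit. Otherwise it is bijective.
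\end{corollary}

\begin{proof}
The zero section is $J$-equivariant, so the first assertion follows from (R1) and Theorem \ref{th:main}. Suppose $K_C\ne U_b$. As $U_b$ is nilpotent, the image of $K_C$ in $U_b^\ab=\fku_b^\ab$ is a proper open subgroup. Its $\BZ_p$-dual is non-zero, compact and $J_C$-stable, so there is a non-zero form with bounded orbit.

Conversely let $\lambda\ne0$ have a bounded orbit. We may take it homogeneous, and we view it as a homomorphism $U_0\to\Qb$. By (R3) we have $C(k)=J_C\,T$ for a subset $T$ with $\Gamma_T$ bounded. So there is an integer $c$ with $\lambda(\pr\Sigma_x)\subset p^{-c}W$ for all $x\in C(k)$. The subgroup $\lambda^{-1}(p^{-c}W)$ is standard, hence contains $\Gamma_C$. So $K_C$ has infinite index.
\end{proof}

\begin{corollary}\label{c:irr}
Let $e=0$. The set of irreducible components of $\CM_P^\red$ is $\coprod_ZU_b/K_Z$, where $Z$ runs over the irreducible components of $\CM_L^\red$. If $d>0$, none of them is proper.
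\end{corollary}

\begin{proof}
By Theorem \ref{th:smooth}, each irreducible component dominates some $Z$. Let $\wt Z$ be the normalization of $Z$. The components dominating $Z$ correspond to the connected components of the normal scheme $\CM_{\wt Z}$, to which Theorem \ref{th:main} applies. Each of them contains a connected component of a fiber of $q$, which is closed and affine of dimension $d$.
\end{proof}

\section{Connected components: the basic case}

From now on $b$ is basic, as in \cite{Z}. Then $\pr$ is the identity, and $\Gamma_C$ is the smallest standard subgroup containing $U_x$ for all $x$ in the image of $C(k)$.

\subsection{The stabilizer in terms of homomorphisms}
For $i<j$ put
\[
\Hom_C(X_i,X_j)=\{f\in\Hom^\circ_{O_F}(\BX_i,\BX_j)\mid fD_{x,i}\subset D_{x,j}\text{ for all $x$ in the image of }C(k)\},
\]
\[
\fkh_{ij}=\{h\in\Hom^\circ_{O_F}(\BX_j,\BX_i)\mid \tr(hf\,|\,N_i)\in\BZ_p\text{ for all }f\in\Hom_C(X_i,X_j)\}.
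\]
Here $\Hom^\circ$ denotes quasi-homomorphisms, and the trace is taken over $\Qb$. Let $\fka_C\subset\fkn^\phi$ be the ring without unit generated by the $\fkh_{ij}$. Its $(i,j)$-block is
\[
\fka_{ij}=\sum_{i=i_0<i_1<\dots<i_m=j}\fkh_{i_0i_1}\fkh_{i_1i_2}\cdots\fkh_{i_{m-1}i_m}.
\]

\begin{theorem}\label{th:basic}
For basic $b$ and any $C$ as in Theorem \ref{th:main}, we have $K_C=U_b\cap(1+\fka_C)$.
\end{theorem}

\begin{proof}
As $F$ is unramified, $\fkn_x\cap\fkn_{ij}$ is dual to $\Hom_{O_F\otimes W}(D_{x,i},D_{x,j})$ under the trace pairing. So the $\phi$-invariants of the dual of $\sum_{x,m}\phi^m(\fkn_x\cap\fkn_{ij})$, where $m$ runs over $\BZ$, form the module $\Hom_C(X_i,X_j)$. This sum is open and $\phi$-stable, hence equal to $\fkh_{ij}\otimes W$. Therefore $\mathfrak A=\fka_C\otimes W$ is the ring generated by all the $\phi^m\fkn_x$. It is admissible, so by \eqref{eq:adm} $U(\mathfrak A)$ is a standard subgroup containing all $U_x$. Thus $\Gamma_C\subset U(\mathfrak A)$.

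Write $\Gamma_C=\Exp(\fkg)$. It remains to show $\fku\cap\mathfrak A\subset\fkg$. The module $\fkg$ contains all $\phi^m\fku_x$. It is closed under brackets, because for homogeneous $\xi,\eta$ the commutator of $\exp\xi$ and $\exp\eta$ is $1+[\xi,\eta]$ up to terms of greater height. Call $a=a_1\cdots a_n$ a \emph{word} if each $a_\nu$ lies in one block of some $\phi^m\fkn_x$. Words span $\mathfrak A$. In the EL case a non-zero word equals the iterated bracket of its letters, and we are done.

In the PEL case put $\wt a=a-a^*$. Since $p\ne2$, it suffices to show $\wt a\in\fkg$ for each word $a\in\fkn_{il}$. We use induction on $n$, the case $n=1$ being clear. Replacing $a$ by $a^*$ if necessary, we may assume $l\le i'$. Write $a=c\,a_n$ with $c\in\fkn_{ij}$ and $a_n\in\fkn_{jl}$. Then $j\ne i'$. So for any $\eta\in\fku\cap(\fkn_{jl}+\fkn_{l'j'})$ we have $c^*\eta=\eta c=0$, and
\[
[\wt c,\eta]=c\eta+\eta c^*=\wt{c\eta}.
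\]
By induction $\wt c\in\fkg$, so it is enough to find such an $\eta$ in $\fkg$ with $c\eta=a$. If $l\ne j'$, take $\eta=\wt{a_n}$.

Let $l=j'$, and let $D=\Phi^mD_x$ be a lattice preserved by $a_n$. It is self-dual up to a scalar, and decomposes according to the embeddings $\tau\colon O_F\to W$. Writing $a_1$ as a sum of letters of rank one over $\Qb$, we may assume that $c$ factors through a linear form $\lambda$ on a single $N_{j,\tau}$, which we scale to be primitive on $D_{j,\tau}$. We need a skew-adjoint $\eta\colon D_{j'}\to D_j$ with $\lambda\eta=\lambda a_n$. In the unitary case the $\tau$-component of $\eta$ can be prescribed freely. In the symplectic case it is an arbitrary symmetric matrix, and $\lambda\eta$ is its first row in a suitable basis, which can also be prescribed freely.
\end{proof}

\subsection{When $\CM_P$ and $\CM_L$ have the same components}\label{ss:crit}
Let $J_i$ be the algebraic group of self quasi-isogenies of $\BX_i$ with its $O_F$-action, respecting the polarization up to a scalar if $i=i'$. We view its derived group $J_i^\der(\BQ_p)$ as a subgroup of $J$. Call the index $i$ \emph{rigid} if $\BX_i$ is totally definite or if $J_i^\der$ is anisotropic.

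\begin{proposition}\label{p:crit}
The map $\pi_0(\CM_P)\to\pi_0(\CM_L)$ is bijective if no two consecutive indices $i,i+1$ are both rigid. Otherwise all its fibers are infinite.
\end{proposition}

\begin{proof}
We apply Corollary \ref{c:pi0}. The nilradical $\fku$ is generated by its part of height one, so $\fku_b^\ab$ is the sum of the non-zero spaces $\fku_{\epsilon_i}^\phi$.

If $i$ is rigid, then $J_C$ acts on $N_i$ through a bounded group. Indeed, in the totally definite case it fixes $D_{x,i}$ by (R2), and in the anisotropic case it acts through the elements of height zero of $J_i(\BQ_p)$, which form a compact group. So if $i$ and $i+1$ are rigid, every linear form on $\fku_{\epsilon_i}^\phi$ has a bounded orbit.

Suppose that $j\in\{i,i+1\}$ is not rigid. By (R2), $J_C$ contains $J_j^\der(\BQ_p)$. A bounded polynomial function on $\BQ_p$ is constant, so a linear form with bounded orbit is fixed by all unipotent one-parameter subgroups of $J_j^\der(\BQ_p)$. These generate a Zariski dense subgroup, because $J_j^\der$ is isotropic and almost simple over $\BQ_p$. But over $\Qb$ the representation $\fku_{\epsilon_i}$ of $J_j^\der$ is a sum of non-trivial irreducible ones: up to duality, they are standard representations, symmetric squares of these, or tensor products of the standard representations of two distinct factors. So the form is zero.
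\end{proof}

\subsection{A closed formula in the EL case}\label{ss:EL}
Consider the EL case, and let $C=\prod C_i$ be a connected component of $\CM_L$. We have $J_i(\BQ_p)=\GL_{m_i}(\Delta)$ for a central division algebra $\Delta$ over $F$ that does not depend on $i$. Let $O_\Delta$ be its maximal order and $\Pi$ a uniformizer. If $\Delta=F$, the rigid indices are the totally definite ones, and for them we put $\delta_i=0$. If $\Delta$ has degree $n\geq 2$, the rigid indices are those with $m_i=1$, and for them we put
\[
\delta_i=\tfrac12\Bigl(\sum_\varphi r^i_\varphi s^i_\varphi-n+1\Bigr).
\]

\begin{proposition}\label{p:EL}
If $i$ or $j$ is not rigid, then $\Hom_C(X_i,X_j)=0$. For rigid $i$, there is a unique point $X_i^\circ\in C_i(k)$ whose endomorphism ring is a maximal order. If $i$ and $j$ are rigid, then
\[
\Hom_C(X_i,X_j)=\Pi^{\delta_i+\delta_j}\Hom_{O_F}(X_i^\circ,X_j^\circ).
\]
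\end{proposition}

\begin{proof}
The module $\Hom_C(X_i,X_j)$ is compact and $J_C$-stable, so the first assertion follows as in Proposition \ref{p:crit}. If $\Delta=F$ and $i$ is rigid, then $C_i(k)$ is one point. So let $n\ge2$ and $m_i=1$. We use the semimodules of de Jong and Oort \cite{dJO}, in the form of Hamacher's EL-charts \cite{Ham}.

Let $f=[F:\BQ_p]$. Index the numbers $s^i_\varphi$ as $s_\tau$, $\tau\in\BZ/f$, so that $\Phi D_\tau$ has colength $s_\tau$ in $D_{\tau+1}$ for $D\in C_i(k)$. Their sum $s$ is prime to $n$. The isocrystal $N_i$ is spanned by vectors $v_{\tau,a}$, $a\in\BZ$, with
\[
pv_{\tau,a}=v_{\tau,a+n},\qquad \Phi v_{\tau,a}=v_{\tau+1,a+s_\tau},\qquad \Pi v_{\tau,a}=v_{\tau,a+1}.
\]
Let $M$ be the lattice spanned by those with $a\ge0$. The $O_\Delta$-stable lattices in $N_{i,\tau}$ are the $\Pi^aM_\tau$. After shifting the index $a$ we have $M\in C_i(k)$. By (R2), $C_i(k)$ consists of the Dieudonn\'e lattices $D$ such that each $D_\tau$ has the same volume as $M_\tau$. So $M$ is its only $O_\Delta$-stable point. It now suffices to prove
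\begin{equation}\label{eq:hull}
\sum_{D\in C_i(k)}D=\Pi^{-\delta_i}M,\qquad\bigcap_{D\in C_i(k)}D=\Pi^{\delta_i}M ,
\end{equation}
since $\Hom_C(X_i,X_j)$ consists of the maps sending the sum for $i$ into the intersection for $j$. The second equality follows from the first by duality. The sum is stable under $O_\Delta^\times$, hence under $O_\Delta$. Define the valuation of $\sum_a[c_a]v_{\tau,a}$ as the least $a$ with $c_a\ne0$. We must show that, for each $\tau$, the least valuation occurring in any $D_\tau$ is $-\delta_i$. By relabeling we may take $\tau=0$.

Let $A_\tau$ be the set of valuations of non-zero elements of $D_\tau$, and $E_\tau=A_\tau\setminus(A_\tau+n)$. Then $E_\tau$ is a complete residue system modulo $n$, and the conditions on $D$ give
\begin{equation}\label{eq:chart}
A_{\tau+1}+n\subset A_\tau+s_\tau\subset A_{\tau+1},\qquad\sum_{a\in E_\tau}a=\binom n2 .
\end{equation}
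Conversely any such system $A_\tau=E_\tau+n\BZ_{\ge0}$ comes from the lattice spanned by the $v_{\tau,a}$ with $a\in A_\tau$. Given $a_0\in E_0$, define
\[
a_{\nu+1}=a_\nu+s_\nu-n\beta_\nu\in E_{\nu+1},\qquad\beta_\nu\in\{0,1\},\quad 0\le\nu<nf .
\]
As $s$ is prime to $n$, the $a_\nu$ with $\nu\equiv\tau\pmod f$ and $\nu<nf$ enumerate $E_\tau$. Comparing the sums over $E_\tau$ and $E_{\tau+1}$, we see that exactly $s_\tau$ of the $\beta_\nu$ with $\nu\equiv\tau$ equal $1$. The condition on the sum over $E_0$ becomes
\[
a_0=-\frac{(s-1)(n-1)}2+\sum_\nu\beta_\nu\bigl(n-1-\lfloor\nu/f\rfloor\bigr).
\]
Conversely, each sequence $(\beta_\nu)$ with these multiplicities defines, through these formulas, a system satisfying \eqref{eq:chart}. The least value of $a_0$ occurs when the ones come last in each residue class. It equals $-\frac12(s-1)(n-1)+\sum_\tau\binom{s_\tau}2=-\delta_i$.
\end{proof}

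\section{The Ginzburg--Rallis cycle}\label{s:GR}

Take the EL case with $F=\BQ_p$ and $\ell=3$, and let each $\BX_i$ be supersingular of height $2$. Then $\CM_L=\mathbf{LT}^3$, where $\mathbf{LT}=\coprod_\BZ\Spf W[[t]]$ is the Lubin--Tate space. The Ginzburg--Rallis cycle $\CM_H$ of \cite[\S4]{Z} is the pull-back of $\CM_P$ along the diagonal $\mathbf{LT}\to\mathbf{LT}^3$. Here $\Delta$ is the quaternion division algebra over $\BQ_p$, and $U_b$ is the group of upper triangular unipotent matrices in $\GL_3(\Delta)$.

\begin{proposition}
The connected components of $\CM_H$ are affine formal schemes, smooth of relative dimension $3$ over $\Spf W[[t]]$. Those lying over a given component of $\mathbf{LT}$ are parameterized by $U_b/K$, where
\[
K=\begin{bmatrix}1&\Pi^{-1}O_\Delta&\Pi^{-2}O_\Delta\\&1&\Pi^{-1}O_\Delta\\&&1\end{bmatrix}.
\]
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{p:fib} and Theorem \ref{th:smooth}. A component $C$ of $\mathbf{LT}$ has one closed point, and $\Hom_C(X_i,X_j)=O_\Delta$. The trace on $N_i$ is the reduced trace, so $\fkh_{ij}$ is the inverse different $\Pi^{-1}O_\Delta$. Now apply Theorems \ref{th:main} and \ref{th:basic}.
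\end{proof}

\begin{remark}
Let $\psi$ be a character of $\BQ_p$. The Ginzburg--Rallis character $u\mapsto\psi(\operatorname{trd}(u_{12}+u_{23}))$ is trivial on $K$ exactly when $\psi$ is trivial on $\BZ_p$. So for $\psi$ of level zero it defines a weight on the components of $\CM_H$, analogous to the weight on the Bessel cycle in \cite[\S7.1]{Z}.
\end{remark}

\section{Application to KR cycles and Bessel cycles}\label{s:KR}

Let $p$ be odd and $F/\BQ_p$ the unramified quadratic extension. We use the notation of \cite[\S5]{Z}. Thus $\CN_n$ is the connected unitary RZ space of signature $(n-1,1)$, and $\BV$ is the non-split Hermitian space of special quasi-homomorphisms. A vertex lattice is a lattice with $\Lambda\subset\Lambda^\vee\subset p^{-1}\Lambda$, and its type is the length of $\Lambda^\vee/\Lambda$.

Let $\CE\subset\BV$ be a totally isotropic lattice of rank $r\ge1$, spanning the subspace $E$. Write $\BV=E\oplus\BV^\flat\oplus E'$, with $E'$ totally isotropic and dual to $E$, and $\BV^\flat$ orthogonal to both. The space $\BV^\flat$ is non-split of dimension $n-2r\ge1$. Let $\CE'\subset E'$ be the lattice dual to $\CE$.

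By \cite[Prop.~5.2]{Z} and its proof, the smooth locus $\CZ(\CE)^\dag$ of the KR cycle is the locus where $\mathscr E\otimes_{O_F}\CE\to X$ is a monomorphism; here $\mathscr E$ is the canonical lifting. In our notation $\CZ(\CE)^\dag=\CM_C$, where $\ell=3$, $d=r$, and $C\simeq\CN_{n-2r}$ is the component of $\CM_L$ on which $X_1=\mathscr E\otimes\CE$ and $X_3=\mathscr E\otimes\CE'$. The group $U_b$ is the unipotent radical of the stabilizer of $E$ in $\mathrm U(\BV)$.

\begin{theorem}\label{th:KR}
The morphism $\CZ(\CE)^\dag\to\CN_{n-2r}$ is adic and smooth of relative dimension $r$.
\begin{enumerate}
\item If $n\ge2r+3$, then $\CZ(\CE)^\dag$ is connected.
\item If $n\le2r+2$, then $\CZ(\CE)^\dag$ has infinitely many connected components, all affine. They correspond bijectively to the vertex lattices $\Lambda$ of type $2r+1$ with $\Lambda\cap E=\CE$, and these form one $U_b$-orbit.
\end{enumerate}
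\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{th:smooth}. Identify $\End^\circ_{O_F}(\BX)$ with $\End_F(\BV)$; the trace on $N$ becomes $\tr_{F/\BQ_p}\circ\tr_F$. We have $\fkh_{23}=\fkh_{12}^*$ and $\fkh_{13}=\Hom(\CE',\CE)$. Moreover $\Hom_C(X_1,X_2)=\Hom(\CE,\Lambda^\flat)$, where
\[
\Lambda^\flat=\{w\in\BV^\flat\mid\CN_{n-2r}^\red\subset\CZ(w)\}.
\]
This module is compact and stable under $\mathrm U(\BV^\flat)$.

(1) The space $\BV^\flat$ is isotropic, so its non-zero vectors have unbounded orbits, and $\Lambda^\flat=0$. Hence $\fkh_{12}=\Hom(\BV^\flat,E)$ and $\fkh_{23}=\Hom(E',\BV^\flat)$, and their products span $\Hom(E',E)$. By Theorem \ref{th:basic} we get $K_C=U_b$.

(2) The space $\BV^\flat$ is anisotropic, so it has a unique vertex lattice, which is of type $1$. By \cite{VW} and \cite[Prop.~4.1]{KR}, $\CN_{n-2r}^\red$ is a point and this lattice is $\Lambda^\flat$. The components are affine by Proposition \ref{p:fib}. We find
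\[
\fka_{12}=\Hom(\Lambda^\flat,\CE),\qquad\fka_{23}=\Hom(\CE',(\Lambda^\flat)^\vee),\qquad\fka_{13}=p^{-1}\Hom(\CE',\CE).
\]
So $K_C$ is the stabilizer in $U_b$ of the vertex lattice $\CE\oplus\Lambda^\flat\oplus p\CE'$, which has type $2r+1$. This stabilizer is compact, hence of infinite index.

Finally, by \cite[\S5.5]{Z}, $\CZ(\CE)^{\dag,\red}$ is the disjoint union of the Bruhat--Tits strata $\CV(\Lambda)^\circ$ with $\Lambda\cap E=\CE$. The stratum of a lattice of type $t$ is irreducible of dimension $(t-1)/2$. Since $\CZ(\CE)^{\dag,\red}$ is smooth of pure dimension $r$, its connected components are the closures of the strata of type $2r+1$. By Corollary \ref{c:trans} they form one orbit.
\end{proof}

For $n=3$ this recovers \cite[Ex.~5.9]{Z}.

Now let $n=m+1+2r$ with $m,r\ge1$. In \cite[\S7.1]{Z} the Bessel formal scheme is partitioned into open and closed pieces $\CN_{H,\CE_\bullet}$, indexed by flags of lattices $\CE_1\subset\dots\subset\CE_{r+1}$, and each piece receives a weight.

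\begin{corollary}
Each $\CN_{H,\CE_\bullet}$ is adic and smooth of relative dimension $r$ over $\CN_m$. If $m\ge3$, these pieces are exactly the connected components of the Bessel formal scheme. If $m\le2$, each of them has infinitely many connected components.
\end{corollary}

\begin{proof}
The Bessel formal scheme is the pull-back of $\CM_P$ along a morphism $\CN_m\to\CM_L$, for a datum with $d=r$. So the first assertion follows from Theorem \ref{th:smooth}. By \cite[Prop.~7.2]{Z} we have $\CN_{H,\CE_\bullet}\simeq\CZ(\CE_{r+1})^\dag$. The lattice $\CE_{r+1}$ is the orthogonal sum of the totally isotropic lattice $\CE_r$ and a line spanned by a vector of unit norm, whose KR divisor is $\CN_{n-1}$. So this piece is $\CZ(\CE_r)^\dag\subset\CN_{n-1}$, and Theorem \ref{th:KR} applies.
\end{proof}

\end{document}
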